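\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\Nil}{\mathcal N}
\newcommand{\vac}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Hook-type $\W$-algebras at the critical level]{Hook-type $\W$-algebras of $\fsp(2n)$ at the critical level and a conjecture of Beem and Kulkarni}
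\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W_m$ be the quantum Hamiltonian reduction of the simple affine vertex algebra of $\fsp(2N+2m+2)$ at the critical level, for the nilpotent orbit $[2m+2,1^{2N}]$. We prove a conjecture of Beem and Kulkarni: $\W_m$ has no conformal vector, and it is strongly generated by $\fsp(2N)$--currents of level $-N-\frac32$ and one fundamental multiplet of weight $m+\frac32$.

We also determine these algebras explicitly. For fixed $N$ they form a descending chain of simple subalgebras of $L_{-N-1}(\fsp(2N))\otimes\mathcal S$, where $\mathcal S$ is the $\beta\gamma$ system of rank $N$. The generating multiplet of $\W_m$ is obtained from the generators of $\mathcal S$ by applying a single outer derivation $m+1$ times. As an application, we compute the operator products for all $N$ and $m$, and we show that $\W_m$ is the only simple vertex algebra with generators of this type at this level.
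\end{abstract}
\maketitle

\section{Introduction}

Affine vertex algebras and $\W$-algebras at the critical level have a large centre \cite{FF}, and the Sugawara construction is not available for them. Their quotients by the centre were studied in \cite{Ar1}, \cite{AKM}. For nilpotent elements of hook type, the structure at generic level is described in \cite{CL}, and related questions at the critical level in type $A$ were recently treated in \cite{AFN}, \cite{CDS}.

Fix $N\ge1$, and let
$$\fa=\fsp(2N),\qquad E=\C^{2N},\qquad \ell=-N-\tfrac32 .$$
For a simple Lie algebra $\g$, we write $V^c(\g)$ for the universal affine vertex algebra at the critical level, $L^c(\g)$ for its simple graded quotient, and $H_f$ for the quantum Hamiltonian reduction. For $m\ge0$ set
\begin{equation}\label{def-W}
\W_m=H_f\bigl(L^c(\fsp(2N+2m+2))\bigr),\qquad f \text{ of Jordan type } [2m+2,1^{2N}].
\end{equation}

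In their work on twisted Argyres--Douglas theories, Beem and Kulkarni \cite{BK} considered vertex algebras generated by $\fa$--currents and by fields of weight $m+\frac32$ in the representation $E$. They bootstrapped the operator products for $m=0$ and $m=1$. They conjectured \cite[Conjecture 2]{BK} that for every $m$ the algebra $\W_m$ is strongly generated by fields of this type, with currents of level $\ell$, and that it is not a vertex operator algebra.

Our main tool is the derivation
$$Q=D-L_{sug}(-1),$$
where $D$ is the translation operator and $L_{sug}$ is the Sugawara field of $\fa$. Up to sign, this operator was used by Adamovi\'c and Wang \cite{AW} for $\mathfrak{sl}(2)\subset\mathfrak{osp}(1\vert2)$ at the critical level, where it produces new singular vectors from a given one. We apply it in the vertex algebra
$$\B=L^c(\fa)\otimes\mathcal S,$$
where $\mathcal S$ is the $\beta\gamma$ system with generators $\beta(u)$, $u\in E$. The diagonal $\fa$--currents of $\B$ have level $\ell$. We prove the following results for all $N\ge1$ and $m\ge0$:

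\begin{itemize}
\item The conjecture of Beem and Kulkarni holds (cf. Theorem \ref{thm-BK}).
\item $\W_m$ is isomorphic to the subalgebra of $\B$ generated by the diagonal currents and the vectors $Q^{m+1}\beta(u)$. This gives a chain of simple vertex algebras
$$\B\supsetneq\W_0\supsetneq\W_1\supsetneq\W_2\supsetneq\cdots$$
(cf. Theorem \ref{thm-real}).
\item The singular operator products of the generators are given by an explicit recursion which does not depend on $m$ (cf. Corollary \ref{cor-ope}).
\item Every simple graded vertex algebra with strong generators of the conjectured type is isomorphic to $\W_m$ (cf. Theorem \ref{thm-unique}).
\end{itemize}

Let us explain what is taken from earlier work. The assertion on strong generators is a short deduction from Arakawa's description of the $C_2$--algebra in \cite{Ar1}. The realization is a specialization of the Miura map of \cite{KW}, and we use Genra's parabolic induction \cite{Ge}. For $m=0$ explicit generators are contained in \cite{KW}, and product formulas of a similar kind for the subregular $\W$-algebras of type $A$ go back to Feigin and Semikhatov \cite{FS}. The simplicity of $\W_m$ is an instance of the Kac--Roan--Wakimoto conjecture that reduction sends a simple affine vertex algebra to a simple algebra or to zero. We prove this instance directly, using $Q$, and claim no priority for it.

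\section{The vertex algebra $\B$ and its derivation $Q$}

\subsection{Graded vertex algebras}
All vertex algebras below are complex and purely even. We call $V$ \emph{graded} if $V=\bigoplus_{d\in\frac12\Z_{\ge0}}V_d$ with $V_0=\C\vac$, and $a_{(n)}$ has degree $d-n-1$ for $a\in V_d$. We call $d$ the weight. No conformal vector is assumed.

Let $\eps:V\to\C$ be the coefficient of $\vac$. Choose homogeneous generators of $V$ and set
$$\Rad V=\{v\in V\mid \eps(a^1_{(n_1)}\cdots a^r_{(n_r)}v)=0\ \text{ for all } r\ge0,\ n_i\in\Z \text{ and generators } a^i\}.$$
This is a graded subspace which is stable under all modes. It is stable under $D$, since $\eps D=0$. Every proper graded ideal lies in $\ker\eps$, and hence in $\Rad V$. So $\Rad V$ is the unique maximal graded ideal.

If $\Rad V=0$, then $V$ is simple. Indeed, given $v\ne0$, some product of modes sends the component of $v$ of highest weight to a non-zero multiple of $\vac$, and it kills the other components. The condition $\Rad V=0$ is preserved by tensor products.

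We write $R_V=V/C_2(V)$, and $\bar a$ for the class of $a$ in $R_V$. Let $\gr V$ be the associated graded algebra for the Li filtration, which is finite on each $V_d$. We use the following facts from \cite{Li}, \cite{Ar0}:
\begin{itemize}
\item a set of homogeneous vectors strongly generates $V$ if and only if its image generates $R_V$;
\item there is a natural surjection $\C[J_\infty\operatorname{Spec}R_V]\to\gr V$, where $J_\infty$ denotes the arc scheme.
\end{itemize}

\subsection{The derivation $Q$}
Let $\langle\cdot,\cdot\rangle$ be the symplectic form on $E$. The normalized invariant form of $\fa$ is $(x|y)=\tr_E(xy)$, and $h^\vee=N+1$. Let $\{x_i\}$ be an orthonormal basis of $\fa$. The Casimir element $C=\sum_ix_i^2$ acts on $E$ by $N+\frac12$.

Let $V$ be a graded vertex algebra containing $\fa$--currents $x(z)=\sum x(n)z^{-n-1}$ of level $\ell$ and weight one. Since $\ell+h^\vee=-\frac12$, the Sugawara vector is
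$$\omega=-\sum_i x_i(-1)^2\vac .$$
Let $L_{sug}(n)=\omega_{(n+1)}$ and $Q=D-L_{sug}(-1)$. Then $Q$ is a derivation of $V$ of degree one, so $\eps Q=0$. It annihilates the currents, and therefore it commutes with all $x(n)$.

A \emph{multiplet} of weight $\Delta>0$ is a linear map $G:E\to V_\Delta$ such that
$$x(0)G(u)=G(xu),\qquad x(n)G(u)=0\quad(n\ge1).$$
If $G$ is a multiplet of weight $\Delta$, then $QG$ is a multiplet of weight $\Delta+1$, and
\begin{equation}\label{QG}
QG(u)=DG(u)+2\sum_i x_i(-1)G(x_iu).
\end{equation}
On the other hand, $DG$ is not a multiplet if $G\ne0$, because $x(1)DG(u)=G(xu)$.

For $w\in V_d$, define the scalar $\phi_G(u,w)$ by
$$\eps\bigl(Y(G(u),z)w\bigr)=\phi_G(u,w)\,z^{-\Delta-d}.$$
It is zero if $\Delta+d\notin\Z$.

\begin{lemma}\label{lem-key}
For every multiplet $G$ of weight $\Delta$ and every $w\in V_d$ we have:
$$\phi_{QG}(u,w)=-(\Delta+d+2N+1)\,\phi_G(u,w)+2\sum_{n\ge1}\sum_i\phi_G\bigl(x_iu,\,x_i(n)w\bigr).$$
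\end{lemma}

\begin{proof}
Note that $\eps\,x(n)=0$ for $n\le0$. Hence \eqref{QG} gives
$$\eps\bigl(Y(QG(u),z)w\bigr)=\partial_z\,\eps\bigl(Y(G(u),z)w\bigr)+2\sum_{n\ge0}\sum_i z^{-n-1}\eps\bigl(Y(G(x_iu),z)\,x_i(n)w\bigr).$$
The derivative contributes $-(\Delta+d)\phi_G(u,w)$. In the term $n=0$ we move $x_i(0)$ to the left and get
$$2\sum_i\phi_G(x_iu,x_i(0)w)=-2\phi_G(Cu,w)=-(2N+1)\phi_G(u,w).\qedhere$$
\end{proof}

\subsection{The multiplets $G_m$}
The $\beta\gamma$ system $\mathcal S$ is freely generated by fields $\beta(u)$ of weight $\frac12$, linear in $u\in E$, with $\beta(u)_{(0)}\beta(v)=\langle u,v\rangle\vac$. It is simple. Its weight one space consists of $\fa$--currents of level $-\frac12$, for which $\beta$ is a multiplet.

Let $\B=L^c(\fa)\otimes\mathcal S$. Then $\Rad\B=0$. By the currents of $\B$ we always mean the diagonal ones, which have level $-(N+1)-\frac12=\ell$. Together with the $\beta(u)$ they generate $\B$. Define
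$$G_m=Q^{m+1}\beta\qquad(m\ge-1).$$
This is a multiplet of weight $m+\frac32$.

\begin{lemma}\label{lem-norm}
We have $G_m(u)_{(2m+2)}G_m(v)=c_m\langle u,v\rangle\vac$, where
$$c_m=(-1)^{m+1}\frac{(2N+2m+3)!}{(2N+1)!}.$$
In particular, $G_m\neq0$ for all $m$.
\end{lemma}

\begin{proof}
The claim holds for $m=-1$. Let $m\ge0$ and $G=G_{m-1}$, so that $2\Delta=2m+1$. Since $Q$ is a derivation and $\eps Q=0$, Lemma \ref{lem-key} gives
$$\phi_G(u,QG(v))=-\phi_{QG}(u,G(v))=(2N+2m+2)\,c_{m-1}\langle u,v\rangle .$$
Applying the lemma again, with $w=QG(v)$, we get
$$\phi_{QG}(u,QG(v))=-(2N+2m+3)(2N+2m+2)\,c_{m-1}\langle u,v\rangle.\qedhere$$
\end{proof}

\subsection{The classes of $G_m$ in $R_\B$}
Let $\Nil(\fa)$ be the nilpotent cone of $\fa$. By \cite{EF}, \cite{FG} (see also \cite{Ar1}), we have $R_{L^c(\fa)}=\C[\Nil(\fa)]$ and $\gr L^c(\fa)=\C[J_\infty\Nil(\fa)]$. Therefore
\begin{equation}\label{grB}
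R_\B=\C[X],\qquad \gr\B=\C[J_\infty X],\qquad X=\Nil(\fa)\times E^*.
\end{equation}
The variety $X$ is irreducible of dimension $2N^2+2N$. For $y\in X$, set $J(y)=\sum_i\bar x_i(y)\,x_i\in\fa$.

\begin{lemma}\label{lem-symbol}
We have:
\begin{itemize}
\item[(1)] $J(y)$ is an invertible operator on $E$ for generic $y\in X$.
\item[(2)] For each $m$, the functions $\bar x$ and $\overline{G_m(u)}$ generate the function field of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $J(\nu,\xi)=\nu+q(\xi)$, where $q:E^*\to\fa$ is a non-zero equivariant quadratic map. Since $Sp(2N)$ is transitive on $E^*\setminus\{0\}$, the map $q$ sends a highest weight vector $\xi$ to a non-zero vector in the highest root space. Take for $\nu$ the sum of the negative simple root vectors. Then $\nu+q(\xi)$ permutes the weight lines of $E$ cyclically. This proves (1).

By \eqref{QG} and induction, the value of $\overline{G_m(u)}$ at $y=(\nu,\xi)$ is $2^{m+1}\xi(J(y)^{m+1}u)$. By (1), $\xi$ is a rational function of these values and of $J(y)$. The same then holds for $\nu=J(y)-q(\xi)$.
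\end{proof}

\section{The vertex algebras $\U_m$ and their simplicity}

Let $\U_m$ be the vertex subalgebra of $\B$ generated by the currents and $G_m(E)$. By \eqref{QG},
$$\B=\U_{-1}\supset\U_0\supset\U_1\supset\cdots .$$
In this section we show that the correlation functions of each $\U_m$ detect all vectors of $\B$.

\begin{lemma}\label{lem-descent}
Let $G$ be a multiplet in $\B$. Let $K\subset\B$ be a graded subspace which is stable under all $x(n)$, $n\ge1$. If $\eps(Y(QG(u),z)K)=0$ for all $u\in E$, then $\eps(Y(G(u),z)K)=0$ for all $u\in E$.
\end{lemma}

\begin{proof}
Assume the contrary. Choose a homogeneous $w\in K$ of the least weight $d$ such that $\phi_G(u,w)\ne0$ for some $u$. The sum over $n\ge1$ in Lemma \ref{lem-key} vanishes by minimality. Since $\Delta+d+2N+1>0$, we get $\phi_{QG}(u,w)\neq0$, which contradicts the hypothesis.
\end{proof}

\begin{prop}\label{prop-detect}
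Let $v\in\B$ be homogeneous. Assume that
\begin{equation}\label{corr}
\eps\bigl(Y(b_1,z_1)\cdots Y(b_r,z_r)v\bigr)=0
\end{equation}
whenever $r\ge0$ and each $b_i$ is a current or lies in $G_m(E)$. Then $v=0$.
\end{prop}

\begin{proof}
Consider sequences $b_1,\dots,b_r$ in which each term is a current or lies in $G_j(E)$ for some $-1\le j\le m$. We assign defect $0$ to a current and defect $m-j$ to a term taken from $G_j(E)$. The defect of a sequence is the sum of the defects of its terms. We prove \eqref{corr} for all such sequences by induction on the defect. The case of defect $0$ is the hypothesis.

The left side of \eqref{corr} lies in the field $\C((z_1))\cdots((z_r))$. By locality, it becomes independent of the order of the factors after multiplication by a power of $\prod_{i<j}(z_i-z_j)$. So its vanishing does not depend on the order. For a sequence of positive defect we may therefore assume that $b_1=G_j(u)$ with $j<m$.

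Let $\delta$ be the defect of $b_2,\dots,b_r$. Let $K$ be the span of the coefficients of
$$Y(b'_1,z_1)\cdots Y(b'_s,z_s)v,$$
taken over all sequences of defect $\delta$. Then $K$ is graded. It is stable under all $x(n)$, since currents have defect $0$. By the induction hypothesis, $\eps(Y(G_{j+1}(u'),z)K)=0$ for all $u'\in E$. Lemma \ref{lem-descent} gives $\eps(Y(G_j(u),z)K)=0$, and this completes the induction.

The currents and $G_{-1}(E)$ generate $\B$. Hence $v\in\Rad\B=0$.
\end{proof}

Applying the proposition to the homogeneous vectors of $\Rad\U_m$, we get:

\begin{cor}\label{cor-simple}
$\U_m$ is a simple vertex algebra.
\end{cor}

\section{$\W$-algebras at the critical level and their strong generators}

\subsection{Known results}
Let $\g$ be a simple Lie algebra of rank $n$, with nilpotent cone $\Nil(\g)$ and basic homogeneous invariants $p_1,\dots,p_n$. Let $(e,h,f)$ be an $\mathfrak{sl}(2)$--triple, and let $\g=\bigoplus\g_j$ be the grading by $\frac12\operatorname{ad}h$. Let $S=f+\g^e$ be the Slodowy slice, and let $\W^c(\g,f)=H_f(V^c(\g))$. We need the following results.

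\begin{itemize}
\item[(W1)] $\W^c(\g,f)$ is graded. It is freely generated by fields indexed by a homogeneous basis of $\g^f$, where an element of $\g^f\cap\g_{-j}$ gives a field of weight $j+1$. Its $C_2$--algebra is $\C[S]$ (cf. \cite{KW}, \cite{DSK}).

\item[(W2)] There are central vectors $P_j\in V^c(\g)$ of weight $\deg p_j$ with $\bar P_j=p_j$, and they generate the maximal graded ideal (cf. \cite{FF}, \cite{FG}). They define central vectors of the same weights in $\W^c(\g,f)$, with classes $p_j|_S$. The algebra $H_f(L^c(\g))$ is the quotient of $\W^c(\g,f)$ by the ideal which they generate (cf. \cite{Ar1}, \cite{Ar2}).

\item[(W3)] The scheme $Z=S\cap\Nil(\g)=\operatorname{Spec}\C[S]/(p_1,\dots,p_n)$ is reduced and irreducible, of dimension $\dim\g^f-n$ (cf. \cite{Pr}).
\end{itemize}

In particular, the $C_2$--algebra of $H_f(L^c(\g))$ is $\C[Z]$.

We also recall why $\C[J_\infty Z]$ is a domain. The jet schemes of $\Nil(\g)$ are reduced \cite{EF}. If $\mathbf G$ is the adjoint group, the action map $\mathbf G\times Z\to\Nil(\g)$ is smooth, and so are the induced maps of jet schemes. Hence $J_\infty Z$ is reduced. It is irreducible by Kolchin's theorem \cite{Ko}, since $Z$ is irreducible.

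\subsection{Strong generators}
We identify the cotangent space of $S$ at $f$ with $\g^f$ by the invariant form.

\begin{prop}\label{prop-gen}
Let $\mathfrak c\subset\g^f$ be a graded complement to the span of the differentials $d_f(p_j|_S)$. Then the fields indexed by a homogeneous basis of $\mathfrak c$ form a minimal set of strong generators of $H_f(L^c(\g))$.
\end{prop}

\begin{proof}
The algebra $\C[Z]$ is positively graded, and its augmentation ideal $\mathfrak m$ is the ideal of the point $f$. So homogeneous elements of $\mathfrak m$ generate $\C[Z]$ minimally if and only if they give a basis of $\mathfrak m/\mathfrak m^2$. This space is the quotient of $\g^f$ by the span of the $d_f(p_j|_S)$.
\end{proof}

From now on $n=N+m+1$, $\g=\fsp(2n)$, and $f$ is a principal nilpotent element of the first summand of $\fsp(2m+2)\oplus\fa\subset\g$. We write $\W^c_m=\W^c(\g,f)$. As an $\fa$--module,
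\begin{equation}\label{gf}
\g^f=\fa\oplus E\oplus\operatorname{span}\{f,f^3,\dots,f^{2m+1}\}.
\end{equation}
The three summands give generators of weight $1$, of weight $m+\frac32$, and of weights $2,4,\dots,2m+2$, respectively.

The generators of weight one are $\fa$--currents. We denote the generators of weight $m+\frac32$ by $W(u)$, $u\in E$. They span the lowest non-zero weight space of non-integral weight, so they are annihilated by $x(r)$ for $r\ge1$. By weight and equivariance, the classes $\bar x$ and $\overline{W(u)}$ are, up to non-zero scalars, the linear coordinates on the summands $\fa$ and $E$ of $\g^e$.

\begin{cor}\label{cor-gen}
The currents and the fields $W(u)$ give a minimal set of strong generators of $\W_m$. Moreover, $\dim Z=2N^2+2N$.
\end{cor}

\begin{proof}
Take $p_j(y)=\tr y^{2j}$. Its differential at $f$ corresponds to $2j\,f^{2j-1}$. These elements span the last summand of \eqref{gf}, so Proposition \ref{prop-gen} applies with $\mathfrak c=\fa\oplus E$. By (W3),
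$$\dim Z=(2N^2+N)+2N+(m+1)-(N+m+1)=2N^2+2N.\qedhere$$
\end{proof}

\section{Realization of $\W_m$ and its consequences}

\subsection{The Miura map}
In our case $\g_0=\C^{m+1}\oplus\fa$ and $\g_{1/2}\cong E$. At level $k$, the Miura map takes values in the tensor product of $\mathcal S$ and the affine vertex algebra of $\g_0$ for the form $k(\cdot|\cdot)+\frac12(\kappa_\g-\kappa_{\g_0})$, where $\kappa$ denotes the Killing form. At the critical level this form is $-\frac12\kappa_{\g_0}$. So the Miura map is a graded homomorphism
\begin{equation}\label{miura}
\W^c_m\longrightarrow\pi^{\otimes(m+1)}\otimes V^c(\fa)\otimes\mathcal S,
\end{equation}
where $\pi$ is the commutative vertex algebra freely generated by one field of weight one. It has the following properties.

\begin{itemize}
\item[(M1)] It sends the currents of $\W_m^c$ to the diagonal currents (cf. \cite{KW}).

\item[(M2)] On $C_2$--algebras it is the pull-back along the morphism $f+\g_{-1/2}+\g_0\to S$ which sends a point to its unique conjugate in $S$ under $\exp(\g_{>0})$ (cf. \cite{GG}, \cite{DSK}).

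\item[(M3)] For $m\ge1$, it is the composition of a homomorphism $\W^c_m\to\pi\otimes\W^c_{m-1}$ with the Miura map of $\W^c_{m-1}$.
\end{itemize}

Property (M3) is the parabolic induction of \cite{Ge} for the Levi subalgebra $\mathfrak{gl}(1)\oplus\fsp(2n-2)$. The hypothesis there is that the omitted simple root has degree one. Here its degree is $(m+\frac12)-(m-\frac12)=1$.

In \eqref{miura}, send the generators of the factors $\pi$ to zero and pass from $V^c(\fa)$ to $L^c(\fa)$. We obtain a graded homomorphism
$$\mu_m:\W^c_m\longrightarrow\B .$$
By (M1), the currents of $\W^c_m$ have level $\ell$, and $\mu_mW$ is a multiplet in $\B$. By (M3), we have $\im\mu_m\subset\im\mu_{m-1}$ for $m\ge1$.

\begin{lemma}\label{lem-miura}
$\mu_mW$ is a non-zero multiple of $G_m$.
\end{lemma}

\begin{proof}
We first show that $\mu_mW\ne0$. The map $\mu_m$ induces a morphism $\sigma:X\to S$. By (M2), the point $\sigma(\nu,\xi)$ is conjugate to an element of $\nu+\g_{<0}$. Since $\nu\in\g_0$ is nilpotent, so is $\sigma(\nu,\xi)$.

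Assume that $\mu_mW=0$. Then for every $y\in X$ the $E$--component of $\sigma(y)$ vanishes, so $\sigma(y)\in\fsp(2m+2)\oplus\fa$. Its $\fa$--component is a non-zero multiple of $J(y)$. Hence $J(y)$ is nilpotent for all $y$, contrary to Lemma \ref{lem-symbol}(1).

Now we use induction on $m$. Let $M$ be the subspace of weight $m+\frac32$ in $\B$ if $m=0$, and in $\im\mu_{m-1}$ if $m\ge1$. It contains the images of $\mu_mW$, $DG_{m-1}$ and $G_m$. For $m\ge1$ this follows from (M3), the induction hypothesis and \eqref{QG}.

If $m=0$, then $M\cong E\oplus(\fa\otimes E)\oplus\operatorname{Sym}^3E$ as an $\fa$--module. If $m\ge1$, then by (W1) the space $M$ is spanned by the vectors $DG_{m-1}(u)$ and $x(-1)G_{m-1}(u)$, so it is a quotient of $E\oplus(\fa\otimes E)$. The module $E$ occurs once in $\fa\otimes E$ and does not occur in $\operatorname{Sym}^3E$. Thus in both cases
$$\dim\operatorname{Hom}_\fa(E,M)\le2.$$
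Since $DG_{m-1}$ is not a multiplet, the multiplets with values in $M$ form a space of dimension at most one. It contains $G_m$, which is non-zero by Lemma \ref{lem-norm}. The claim follows.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{thm-real}
For every $m\ge0$, the map $\mu_m$ induces an isomorphism $\W_m\cong\U_m$. In particular:
\begin{itemize}
\item[(1)] $\W_m$ is simple.
\item[(2)] $\U_m$ is strongly generated by the currents and the vectors $Q^{m+1}\beta(u)$.
\item[(3)] There is a proper embedding $\W_{m+1}\hookrightarrow\W_m$ which is the identity on the currents and sends the generating multiplet to a non-zero multiple of $QW$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lem-miura} we have $\U_m\subset\im\mu_m$. Let $v=\mu_m(P_j)$. This vector has positive weight, and $v_{(-1)}$ commutes with all modes of $\U_m$. For any product $A$ of such modes,
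$$\eps(Av)=\eps(Av_{(-1)}\vac)=\eps(v_{(-1)}A\vac)=0.$$
Proposition \ref{prop-detect} gives $v=0$. By (W2), $\mu_m$ induces a homomorphism $\mu:\W_m\to\B$. By Corollary \ref{cor-gen} and Lemma \ref{lem-miura}, its image is $\U_m$.

It remains to prove that $\mu$ is injective. On $C_2$--algebras it induces the morphism $\sigma:X\to Z$. By Lemma \ref{lem-symbol}(2), $\sigma$ is birational onto its image. Both varieties are irreducible of dimension $2N^2+2N$, so $\sigma$ restricts to an isomorphism between non-empty open subsets. Since $\C[J_\infty Z]$ is a domain, the pull-back $\C[J_\infty Z]\to\C[J_\infty X]$ is injective. By \eqref{grB}, it factors as
$$\C[J_\infty Z]\twoheadrightarrow\gr\W_m\xrightarrow{\ \gr\mu\ }\gr\B=\C[J_\infty X].$$
So $\gr\mu$ is injective. The Li filtration is finite on each weight space, and therefore $\mu$ is injective.

Now (1) follows from Corollary \ref{cor-simple}, and (2) from Corollary \ref{cor-gen}. The embedding in (3) is the inclusion $\U_{m+1}\subset\U_m$. It is proper, because by (2) the algebra $\U_{m+1}$ has no non-zero vector of weight $m+\frac32$.
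\end{proof}

We can now prove the conjecture of Beem and Kulkarni.

\begin{theorem}\label{thm-BK}
Let $N\ge1$ and $m\ge0$. We have:
\begin{itemize}
\item[(1)] $\W_m$ is strongly generated by $\fsp(2N)$--currents of level $-\frac{2N+3}{2}$ and by fields of weight $\frac{2m+3}{2}$ in the fundamental representation. This set of strong generators is minimal.
\item[(2)] There is no $w\in\W_m$ with $w_{(0)}=D$. In particular, $\W_m$ has no conformal vector.
\end{itemize}
\end{theorem}

\begin{proof}
Assertion (1) follows from Corollary \ref{cor-gen} and (M1).

Assume that $w_{(0)}=D$. The operator $D$ has degree one and commutes with $\fa$, and the map $w\mapsto w_{(0)}$ is graded and $\fa$--equivariant. So we may replace $w$ by its $\fa$--invariant component of weight two.

By (1), the weight two space is spanned by the vectors $x(-2)\vac$ and $x(-1)y(-1)\vac$. Hence $w=\lambda\omega$ for some $\lambda\in\C$. Applying $w_{(0)}$ to a current $x\ne0$, we get $\lambda Dx=Dx$. Here $Dx\ne0$ because $\ell\ne0$, so $\lambda=1$. Thus $Q=0$ on $\W_m\cong\U_m$. But $QG_m=G_{m+1}\ne0$ by Lemma \ref{lem-norm}. This proves (2).
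\end{proof}

\section{Operator products and uniqueness of $\W_m$}

The Casimir element $C$ acts on $E\otimes E$ with eigenvalues in $\{0,2N,2N+2\}$. So $r+C$ is invertible for $r\ge1$. We can therefore define linear maps $\Theta_r:E\otimes E\to V^\ell(\fa)_r$ by
\begin{align}
\Theta_0(u\otimes v)&=\langle u,v\rangle\vac,\nonumber\\
\Theta_r\bigl((r+C)t\bigr)&=-2\sum_{s=1}^r\sum_i x_i(-s)\,\Theta_{r-s}\bigl((x_i\otimes1)t\bigr)\qquad(r\ge1).\label{rec}
\end{align}
This is the Knizhnik--Zamolodchikov recursion for the vacuum channel \cite{KZ}. For instance,
$$\Theta_1(u\otimes v)=\frac1\ell\sum_i\langle x_iu,v\rangle\, x_i(-1)\vac .$$
We use the same symbols for the images of these vectors in any vertex algebra with currents of level $\ell$.

\begin{lemma}\label{lem-ope}
Let $m\ge0$. Let $V$ be a graded vertex algebra which is strongly generated by $\fa$--currents of level $\ell$ and a multiplet $G$ of weight $m+\frac32$. Then there is $c\in\C$ such that
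$$G(u)_{(2m+2-r)}G(v)=c\,\Theta_r(u\otimes v)\qquad(0\le r\le2m+2).$$
\end{lemma}

\begin{proof}
Denote the left side by $\theta_r(u\otimes v)$. The map $\theta_r$ is $\fa$--equivariant and takes values in $V_r$. In particular, $\theta_0=c\,\Theta_0$ for some $c$.

A normally ordered monomial of integral weight which involves $G$ has weight at least $2m+3$. So $\theta_r(t)$ lies in the subalgebra generated by the currents, on which $L_{sug}(0)$ is the grading operator. The commutator formula gives $x(s)\theta_r(t)=\theta_{r-s}((x\otimes1)t)$ for $1\le s\le r$. Now apply
$$L_{sug}(0)=-\sum_ix_i(0)^2-2\sum_{s\ge1}\sum_ix_i(-s)x_i(s)$$
to $\theta_r(t)$. We find that the maps $\theta_r$ satisfy \eqref{rec}, and the claim follows by induction on $r$.
\end{proof}

Combining this with Theorem \ref{thm-real} and Lemma \ref{lem-norm}, we get:

\begin{cor}\label{cor-ope}
In $\W_m\cong\U_m$ we have, modulo terms regular at $z=0$,
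$$Y(G_m(u),z)G_m(v)\equiv(-1)^{m+1}\frac{(2N+2m+3)!}{(2N+1)!}\sum_{r=0}^{2m+2}\frac{\Theta_r(u\otimes v)}{z^{2m+3-r}} .$$
\end{cor}

\begin{theorem}\label{thm-unique}
Let $m\ge0$. Let $V$ be a simple graded vertex algebra which is strongly generated by $\fa$--currents of level $\ell$ and a non-zero multiplet $G$ of weight $m+\frac32$. Then $V\cong\W_m$.
\end{theorem}

\begin{proof}
Let $(V',G')$ be another pair as in Lemma \ref{lem-ope}, with $V'$ simple and with the same constant $c$ as $(V,G)$. We allow $G'=0$. Let $U\subset V\times V'$ be the vertex subalgebra generated by the vectors $(x,x)$, $x\in\fa$, and $(G(u),G'(u))$, $u\in E$.

By Lemma \ref{lem-ope}, the non-negative products of these generators are normally ordered polynomials in the generators and their derivatives. The usual reordering argument, by induction on the sum of the weights of the generators in a monomial (cf. \cite{DSK}), shows that they strongly generate $U$. Thus $U_0=\C(\vac,\vac)$, and $U$ is graded.

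Both projections of $U$ are graded surjections onto simple vertex algebras. So both have kernel $\Rad U$. This gives an isomorphism $V\cong V'$ which sends $G$ to $G'$.

If $c=0$, we can take $V'=L_\ell(\fa)$ and $G'=0$. Then $G=0$, which is excluded. Hence $c\ne0$, and after rescaling $G$ we may assume that $c=c_m$. Taking $(V',G')=(\U_m,G_m)$, we get $V\cong\U_m\cong\W_m$.
\end{proof}

\end{document}
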